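\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\C{\mathcal{C}}\def\F{\mathcal{F}}
\def\G{\mathcal{G}}\def\HH{\mathcal{H}}\def\J{\mathcal{J}}\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}\def\P{\mathcal{P}}\def\Q{\mathcal{Q}}\def\R{\mathcal{R}}
\def\T{\mathcal{T}}\def\U{\mathcal{U}}\def\V{\mathcal{V}}\def\W{\mathcal{W}}
\def\X{\mathcal{X}}\def\Y{\mathcal{Y}}\def\Z{\mathcal{Z}}
\def\sm{\setminus}\def\ol{\overline}

\title{The second-order term in the number of union-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(n)$ be the number of families of subsets of $[n]$ in which no member is the union of two other members, and let $M=\binom{n}{\lfloor n/2\rfloor}$. Balogh and Wagner proved that $\log_2\alpha(n)=(1+o(1))M$, as conjectured by Burosch, Demetrovics, Katona, Kleitman and Sapozhenko. We determine the next term by showing that $\log_2\alpha(n)=\left(1+2/n+o(1/n)\right)M$. The proof constructs containers whose size is optimal up to an additive error of $o(M/n)$.
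\end{abstract}

\section{Introduction}

A family $\F\subseteq\P(n)$ is \emph{union-free} if it has no distinct members $A,B,C$ with $A\cup B=C$. Write $\alpha(n)$ for the number of these families, and put $M=\binom{n}{\lfloor n/2\rfloor}$. Answering a question of Erd\H{o}s, Kleitman \cite{kleitman} showed that a union-free family has at most $(1+o(1))M$ members. Burosch, Demetrovics, Katona, Kleitman and Sapozhenko \cite{burosch} proved that $M\le\log_2\alpha(n)\le(2\sqrt2+o(1))M$ and conjectured that the lower bound is asymptotically correct. This was confirmed by means of a container theorem for rooted hypergraphs.

\begin{theorem}[Balogh--Wagner \cite{bw}]\label{bwthm}
We have $\log_2\alpha(n)=(1+o(1))M$.
\end{theorem}

We know of no sharper upper bound in the literature. First-order results for the related problem of counting closure operations are due to Alekseev \cite{alekseev}; see also Pippenger \cite{pippenger}.

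The lower bound $M$ can be improved, because a family in which no member contains two others is union-free. Katona and Tarj\'an \cite{kt} found such families of size $(1+1/n+O(n^{-2}))M$, and their construction was recently improved.

\begin{theorem}[Zhan--Lu--Zhao \cite{zlz}]\label{zlzthm}
There is a family of $(1+2/n+o(1/n))M$ subsets of $[n]$ in which no member contains two other members.
\end{theorem}

Our main result says that counting the subfamilies of this one family gives the right answer up to the second order.

\begin{theorem}\label{main}
We have
\[
\log_2\alpha(n)=\left(1+\frac2n+o\!\left(\frac1n\right)\right)\binom{n}{\lfloor n/2\rfloor}.
\]
\end{theorem}

Our starting point is an identity which expresses the size of a container through certain \emph{bad} edges of the cube, each worth $2/n$. The coefficient $2$ in Theorem \ref{main} appears because, after some cancellation, each member of the container accounts for at most one bad edge. The main difficulty is the precision required. The container algorithm of \cite{bw} spends more than $2^n/n$ bits on fingerprints, while we can afford only $o(M/n)$. We therefore count twice. A rough count shows that almost every union-free family has a very smooth shape, and this smoothness makes much shorter fingerprints possible in the second count.

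Several ingredients are adapted from earlier work. The identity is in the spirit of that of Ahlswede and Zhang \cite{az}. The rough count is related to the work of Kleitman and Markowsky \cite{km}, Pippenger \cite{pippenger} and Kahn \cite{kahn} on antichains. Approximating a family from a sample follows Sapozhenko \cite{sap}, and the use of two disjoint random sets follows Alweiss, Lovett, Wu and Zhang \cite{alwz}. Lemma \ref{sharp} rests on an approximate form of the disjointness of the fibres of a union-closed family, which was used by Reimer \cite{reimer} and, to bound the number of irreducible members, by Rodaro \cite{rodaro}. The last step of our container algorithm is that of Kleitman and Winston \cite{kw}, applied to codes in \cite{btw}.

Sections \ref{edgesec} and \ref{robustsec} develop the tools. Section \ref{roughsec} contains the rough count, and Section \ref{sharpsec} the sharp estimate for bad edges. We build the containers in Section \ref{contsec} and deduce Theorem \ref{main} in Section \ref{mainsec}, where we also include a short proof of Theorem \ref{zlzthm}.

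\medskip
\noindent\textbf{Notation.} Fix an integer $r\ge1000$ and let $n\to\infty$. Implicit constants may depend on $r$, and $\log$ is the natural logarithm. Put
\[
D=n^{1/1000},\qquad \mu=n^{-0.99}M=D^{10}M/n .
\]
Fix an ordering of $\P(n)$ by non-decreasing size. We often use two counting facts. First, as $2^n=O(\sqrt nM)$, for $s\ge Mn^{-3}$ there are $2^{O(s\log n)}$ families with at most $s$ members. Second, a random family can take at most $2^c$ values with probability at least $2^{-c}$ each.

\section{Counting sets by counting edges}\label{edgesec}

An \emph{edge} is a pair $(S,Y)$ with $S\subset Y$ and $|Y\sm S|=1$. Let $N(S)$ be the family of upper neighbours of $S$, let $N(\A)=\bigcup_{S\in\A}N(S)$, and let $e(\A,\B)$ be the number of edges with lower end in $\A$ and upper end in $\B$. Write $\ol\A=\P(n)\sm\A$. A set is \emph{central} if its size is within $w=2\sqrt{n\log n}$ of $n/2$. By Hoeffding's inequality, only $O(Mn^{-7})$ sets are not central. Let $\HH=\{S:|S|\ge n/2\}$.

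\begin{defin}
Let $\W\subseteq\U\subseteq\P(n)$. An edge is \textbf{bad} for the pair $(\U,\W)$ if it goes from $\U$ to $\ol\W$, and it is a \textbf{jump} if it goes from $\ol\U$ to $\W$. Set
\[
b=e(\U,\ol\W),\qquad x=e(\ol\U,\W),\qquad P=\sum_{S\in\U\triangle\HH}\pi(S),\quad\text{where }\pi(S)=\big|2|S|+1-n\big|.
\]
\end{defin}

One should think of $\U\sm\W$ as a container and of $\W$ as the sets above it. For the layer $\lceil n/2\rceil$ we have $b=x=P=0$.

\begin{lemma}\label{identity}
For every pair $\W\subseteq\U$,
\[
|\U\sm\W|=M+\frac2n(b-x-P)+O\!\left(\frac{w}{n^2}(b+x+P)+\frac M{n^5}\right).
\]
\end{lemma}
\begin{proof}
Summing $(1_\U(S)-1_\W(Y))/|Y|$ over all edges $(S,Y)$ gives
\[
\sum_{\text{bad}}\frac1{|Y|}-\sum_{\text{jumps}}\frac1{|Y|}
=|\U|-\sum_{S\in\U}\frac{2|S|+1-n}{|S|+1}-|\W\sm\{\emptyset\}|.
\]
The sum of $(2|S|+1-n)/(|S|+1)$ over $\HH$ is $\sum_{k\ge n/2}\big(\binom nk-\binom n{k+1}\big)=M$. The summand is positive exactly on $\HH$, so its sum over $\U$ is $M-\sum_{S\in\U\triangle\HH}\pi(S)/(|S|+1)$. For central sets the reciprocal of each denominator is $2/n+O(w/n^2)$, and the other sets contribute $O(Mn^{-6})$.
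\end{proof}

\begin{defin}
To a single family $\W$ we associate
\[
d(S)=|N(S)\sm\W|,\qquad \U=\W\cup\{S:d(S)\le n/10\},\qquad \K=\U\sm\W,
\]
and the \textbf{energy} $E=b+x+P+M$ of the pair $(\U,\W)$. Indices and primes on $\W$ are inherited by these objects.
\end{defin}

Clearly $M\le E=O(n^{3/2}M)$. Lemma \ref{identity} gives $|\K|=M+O(E/n)$. Only $O(\sqrt{E/M})$ layers have $\pi(S)<\sqrt{E/M}$, so
\begin{equation}\label{sqrt}
|\K|+|\U\triangle\HH|+|\W\triangle\HH|=O(\sqrt{EM}).
\end{equation}

Families of low energy can be approximated very cheaply by sampling.

\begin{lemma}\label{sample}
For each $Y\in\P(n)$ let $\Gamma(Y)$ be a family of at most $\Delta$ sets, and let $0<p<1$ satisfy $p\Delta\ge\log^2n$. Every family $\A$ has a subfamily $\T$ with $|\T|\le2p|\A|$ such that, for all but $Mn^{-3}$ sets $Y$,
\[
\big|\,p^{-1}|\Gamma(Y)\cap\T|-|\Gamma(Y)\cap\A|\,\big|\le\sqrt{\Delta/p}\,\log n .
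\]
\end{lemma}
\begin{proof}
Keep each member of $\A$ independently with probability $p$. By Chernoff's inequality a given $Y$ fails with probability at most $2e^{-(\log^2n)/3}$. Now apply Markov's inequality to $|\T|$ and to the number of failures.
\end{proof}

\begin{lemma}\label{classes}
The families $\W$ of energy at most $D^5M$ can be split into $2^{O(Mn^{-1.2})}$ classes so that two families in one class differ in $O(D^5M/n)$ sets. In particular, there are $2^{o(\mu)}$ such families.
\end{lemma}
\begin{proof}
Let $\Gamma(Y)$ consist of the sets $Y'$ with $|Y'|=|Y|$ and $|Y\triangle Y'|=2$. If exactly one of $Y,Y'$ lies in $\W$, then one of the edges from $Y\cap Y'$ to these sets is bad or a jump. So there are at most $nE$ such unordered pairs. Hence all but $O(E/n)$ sets $Y$ are central and agree, as to membership of $\W$, with nine tenths of $\Gamma(Y)$.

Apply Lemma \ref{sample} to $\W$ with $\Delta=n^2$ and $p=n^{-1.8}$. Then $\{Y:|\Gamma(Y)\cap\T|\ge p|\Gamma(Y)|/2\}$ differs from $\W$ in $O(E/n)$ sets. Since $|\T|=O(Mn^{-1.3})$, we may classify $\W$ according to $\T$.
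\end{proof}

\section{Sets that are robustly unions}\label{robustsec}

Put $I=4000$, $\eta=10^{-6}/r$ and $\phi=\lceil(4/\eta)^r\rceil$. None of these depends on $n$.

\begin{defin}
A set $C$ is a \textbf{near union} of $S_1$ and $S_2$ if $C=S_1\cup S_2$ and $1\le|C\sm S_j|\le r$ for $j=1,2$. A \textbf{sunflower below} $Y$ consists of $\phi$ proper subsets $S$ of $Y$ whose differences $Y\sm S$ are pairwise disjoint and have size at most $r$. A family $\W$ \textbf{absorbs} $\V$ if it contains every $Y$ that has a sunflower of members of $\V$ below it.
\end{defin}

If $\W$ absorbs $\V$, then a set outside $\W$ has fewer than $\phi$ lower neighbours in $\V$. Ideally we would attach to a union-free family $\F$ a family $\W$, disjoint from $\F$, which absorbs $\F\cup\W$. We settle for a chain in which each family absorbs the previous one.

Give the elements of $[n]$ independent Poisson clocks of rate $1$. For any family $\F$ and any set $Y$, wait until all clocks in $Y\sm A$ have rung for some $A\in\F$ with $A\subsetneq Y$. Let $\sigma(Y)$ be the expected waiting time, which is infinite if there is no such $A$. Note that \emph{$\sigma(Y)$ depends only on the members of $\F$ that are smaller than $Y$.}

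\begin{lemma}\label{chain}
Let $\F$ be union-free. There are numbers $a_i\in\{(2i+j/n)\eta:j\in[n]\}$, $0\le i\le2I$, such that the nested families $\W_i=\{Y:\sigma(Y)\le a_i\}$ satisfy the following.
\begin{enumerate}[(i)]
\item $\F\cap\W_i=\emptyset$, and no member of $\F$ is a near union of two members of $\F\cup\W_i$.
\item $\W_{i+1}$ absorbs $\F\cup\W_i$ for $i<2I$.
\item $e(\F\cup\W_i,\W_{i+1}\sm\W_i)=O(|\W_{i+1}\sm\W_{i-1}|)$ for $0<i<2I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) hold for any choice of the $a_i$.

(i) The set of elements whose clocks ring by time $1/(10r)$ contains each element independently with probability at most $1/(10r)$. Couple two copies $R_1,R_2$ of this set so that they are disjoint. Since $a_i\le1/(50r)$, Markov's inequality shows that for $S\in\W_i$, with probability at least $4/5$, there is $A\in\F$ with $A\subsetneq S$ and $S\sm A\subseteq R_j$. Doing this for both $j$ shows that $S$ is the union of two smaller members of $\F$, so $S\notin\F$.

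Now let $C$ be a near union of $S_1,S_2\in\F\cup\W_i$. With probability at least $1-2/5-2/10>0$, both $R_1\cap(C\sm S_2)$ and $R_2\cap(C\sm S_1)$ are empty, and there are $A_j\in\F$ with $A_j\subseteq S_j$ and $S_j\sm A_j\subseteq R_j$ for $j=1,2$. Then $C\sm A_1$ and $C\sm A_2$ are disjoint and non-empty, so $C\notin\F$.

(ii) Put $\rho(S)=0$ for $S\in\F$ and $\rho(S)=\sigma(S)$ otherwise. Let $\B$ be a non-empty family of proper subsets of $Y$. Let $\tau$ be the first time at which all clocks in $Y\sm S$ have rung for some $S\in\B$, and call this set $S_\tau$, breaking ties by our ordering. Restarting the clocks at time $\tau$ gives
\begin{equation}\label{restart}
\sigma(Y)\le\mathbb E\,\tau+\mathbb E\,\rho(S_\tau).
\end{equation}
Suppose $\B\subseteq\F\cup\W_i$ is a sunflower below $Y$. In a time interval of length $\eta/2$, all clocks of a given difference ring with probability at least $(\eta/4)^r$. So this happens for some difference with probability at least $1-1/e>1/2$. Hence $\mathbb E\,\tau\le\eta$ and $\sigma(Y)\le a_i+\eta\le a_{i+1}$.

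(iii) Suppose $\sigma(Y)<\infty$, and let $\B$ consist of the lower neighbours $S$ of $Y$ with $\rho(S)<\sigma(Y)$. If $\B\ne\emptyset$, then $\mathbb E\,\tau=1/|\B|$ and $S_\tau$ is uniform on $\B$. Thus \eqref{restart} gives $\sum_{S\in\B}(\sigma(Y)-\rho(S))\le1$.

We choose the $a_i$ in decreasing order of $i$. Given $a_{i+1}$, pick $a_i$ uniformly from its $n$ possible values. An edge $(S,Y)$ is counted in (iii) only if $\rho(S)\le a_i<\sigma(Y)\le a_{i+1}$. For $S\in\B$ this has probability at most $(\sigma(Y)-\rho(S))/\eta+1/n$, so the expected number of counted edges at $Y$ is at most $1/\eta+1$. Only sets with $2i\eta<\sigma(Y)\le a_{i+1}$ contribute, and they lie in $\W_{i+1}\sm\W_{i-1}$ whatever $a_{i-1}$ is. Some value of $a_i$ therefore works.
\end{proof}

We fix such a chain for each union-free family. Next we show that absorption limits the number of bad edges.

\begin{defin}
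Let $\U$ be associated with $\W$. A set $Y$ is \textbf{visible} from $S$ if $S\subsetneq Y$, $|Y\sm S|\le r$, and no set strictly between $S$ and $Y$ lies in $\U$. It is a \textbf{cover} of $S$ if in addition $Y\in\U$ and $|Y\sm S|\ge2$. Put $g(S)=|N(S)\sm\U|$.
\end{defin}

\begin{lemma}\label{absorb}
Suppose that $\W$ absorbs $\V$ and has energy $E$.
\begin{enumerate}[(i)]
\item Each $Y\notin\W$ is visible from $O(1)$ members of $\V$.
\item For every $\lambda\ge D$, the sum of $g(S)$ over all $S\in\V$ with $g(S)\ge\lambda$ is $O(E/\lambda)$.
\item $e(\V,\ol\W)=O(E/D+D^3M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $Y$ is visible from more than $r!\phi^r$ members $S\in\V$ of the same size. By the Erd\H{o}s--Rado sunflower lemma \cite{er}, there are $\phi$ of them whose differences $Y\sm S$ all have the same pairwise intersection $T$. These form a sunflower below $Y\sm T$, so $Y\sm T\in\W$. Then $Y\sm T$ lies strictly between $S$ and $Y$, contradicting visibility.

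(ii) Let $g=g(S)\ge\lambda$, and consider the $r$-subsets $T$ of the $g$ elements $y$ for which $S\cup\{y\}\in N(S)\sm\U$. Either $S\cup T$ is visible from $S$ and outside $\U$, or it contains a cover of $S$. One cover accounts for at most $\binom{g-2}{r-2}$ choices of $T$. So $\Omega(g^r)$ sets outside $\U$ are visible from $S$, or $S$ has $\Omega(g^2)$ covers.

By (i), the sets $S$ of the first kind contribute $O(2^n/\lambda^{r-1})=O(M/\lambda)$. For the second kind it suffices to show that there are $O(E)$ pairs $(S,W)$ in which $W$ is a cover of $S\in\V$. By (i), $O(|\K|)$ pairs have $W\in\K$. If $W\in\W$, take a lower neighbour $Y\supset S$ of $W$. Then $(Y,W)$ is a jump and $Y$ is visible from $S$, so there are $O(x)$ such pairs.

(iii) Write $e=e(\V,\ol\W)$. By \eqref{sqrt}, only $O(\sqrt{EM})$ of these edges end in $\K\cup(\HH\sm\U)$. The others go from $\V\sm\HH$ to $\ol\U$, so by (ii) there are at most $D|\V\sm\HH|+O(E/D)$ of them. Also
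\[
|\V\sm\HH|\le|\U\sm\HH|+|\V\sm\U|\le O(\sqrt{EM})+10e/n.
\]
Hence $e=O(D\sqrt{EM}+E/D)$, and $D\sqrt{EM}\le E/D+D^3M$.
\end{proof}

For the chain of Lemma \ref{chain}, put $e_i=e(\F\cup\W_i,\ol{\W_i})$. Lemma \ref{chain}(ii) and (iii), Lemma \ref{absorb}(iii) and \eqref{sqrt} give
\begin{equation}\label{truebad}
e_i=O\big((E_{i-1}+E_{i+1})/D+D^3M\big)\qquad(0<i<2I).
\end{equation}

\section{A rough count}\label{roughsec}

For Theorem \ref{main} we may discard $O(2^M)$ families. We use this freedom to obtain, first, low energy and, second, a large fixed family which behaves almost as if it were part of $\F$.

\begin{lemma}\label{lowenergy}
For all but $2^M$ union-free families there is an index $2\le i\le2I-2$ such that $E_j\le D^5M$ whenever $|j-i|\le2$.
\end{lemma}
\begin{proof}
Choose $i$ to maximise $E_iD^{-|i-I|/2}$. As all energies lie between $M$ and $O(n^{3/2}M)$, we have $|i-I|\le3000$. Also $E_j\le D^{|j-i|/2}E_i$ for all $j$. It therefore suffices to count the families with $E_i>D^4M$. For these, \eqref{truebad} gives $e_i=O(E_i/\sqrt D)$.

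Fix $i,a_{i-1},a_i$, which can be done in $O(n^2)$ ways. We generate a random family by going through $\P(n)$ in order. On reaching $S$, the earlier decisions determine $\W_{i-1}$ and $\W_i$ on the layer of $S$. If $S\in\W_i$, we reject $S$. Otherwise call $Y\in N(S)$ \emph{saturated} if at least $\phi$ of its lower neighbours lie in $\W_{i-1}$ or have already been accepted. Let $u(S)$ be the number of unsaturated $Y\in N(S)$, put $\kappa(S)=\max\{0,1-10u(S)/n\}$, and reject $S$ with probability $2^{-\kappa(S)-n^{-3}}$.

Call $-\log_2$ of the probability of a decision its \emph{cost}. Rejection costs $\kappa(S)+n^{-3}$. Considering $\kappa(S)\ge1/2$ and $\kappa(S)<1/2$ separately, we see that acceptance costs at most
\[
\kappa(S)+O\big((1-\kappa(S))\log n\big)\le\kappa(S)+O\big(u(S)\log n/n\big).
\]

Consider the run that produces one of our families $\F$. Saturated sets lie in $\W_i$ by Lemma \ref{chain}(ii), so $u(S)\ge d_i(S)$. Therefore
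\[
\sum_{S\notin\W_i}\kappa(S)\le\sum_{S\in\K_i}\Big(1-\frac{10d_i(S)}n\Big)\le|\K_i|-\frac{10}n(b_i-e_i).
\]
Next we bound $\sum_{S\in\F}u(S)$. Sets $Y\notin\W_i$ contribute at most $e_i$. A set $Y\in\W_i$ contributes at most $\phi$, and contributes nothing if it has $\phi$ lower neighbours in $\W_{i-1}$. So a contributing $Y\in\W_i$ lies in $\W_i\sm\HH$, or lies in the lowest layer of $\HH$, or has at least $n/3$ lower neighbours in $\HH\sm\W_{i-1}$. By \eqref{sqrt},
\[
\sum_{S\in\F}u(S)\le e_i+O\big(\sqrt{E_iM}+\sqrt{E_{i-1}M}\big)=O(E_i/\sqrt D).
\]
By Lemma \ref{identity}, the total cost of $\F$ is at most
\[
M+\frac2n(b_i-x_i-P_i)-\frac{10b_i}n+o\Big(\frac{E_i}n\Big)\le M-\frac{E_i}n\le M-\frac{D^4M}n.
\]
So there are $O(n^2)\,2^{M-D^4M/n}\le2^M$ such families.
\end{proof}

For the remaining families, fix such an $i$ and write $\W^-,\W,\W^+$ for $\W_{i-1},\W_i,\W_{i+1}$.

\begin{lemma}\label{core}
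For all but $3\cdot2^M$ union-free families $\F$, the conclusion of Lemma \ref{lowenergy} holds and there is a family $\C\subseteq\K^-\cap\K\cap\K^+$ with the following properties, where $\V^-=\W^-\cup\F\cup\C$ and $\V=\W\cup\F\cup\C$.
\begin{enumerate}
\item[(C1)] The family $\X=(\K^-\cup\K\cup\K^+\cup\F)\sm\C$ has $O(\mu)$ members.
\item[(C2)] No member of $\C$ is a near union of two members of $\V$.
\item[(C3)] $\W$ absorbs $\V^-$, and $\W^+$ absorbs $\V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\K^0=\K^-\cap\K\cap\K^+$. For $|j-i|\le1$, Lemma \ref{identity} gives $|\K_j|\le M+\mu$, and \eqref{truebad} gives $|\F\sm\K_j|\le10e_j/n=O(D^5M/n)$. By Lemma \ref{classes} there are at most $2^\mu$ possibilities for the data $(\W^-,\W,\W^+,\F\sm\K^0)$. In particular, at most $2^M$ families have $|\K^0|<M-\mu$. We discard them and fix the data.

Start with $\C=\K^0$. As long as (C2) or (C3) fails, take the first witness in some fixed order. It consists of the three sets of a near union or the $\phi$ sets of a sunflower. \emph{Inspect} those of these sets that lie in $\C$, that is, reveal whether they belong to $\F$, and remove them from $\C$. The family $\F\cup\C$ is always determined by the data and the earlier inspections, and hence so is the next witness.

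By Lemma \ref{chain}(i) and (ii), every round inspects at least one set that is not in $\F$. If $\F\cap\K^0$ is replaced by a uniformly random subfamily of $\K^0$, then each round has conditional probability at most $1-2^{-\phi}$ of doing so. Put $m=\lceil2^{\phi+1}\mu\rceil$. For given data, the number of families for which the process lasts at least $m$ rounds is thus at most $2^{M+\mu}(1-2^{-\phi})^m\le2^{M-\mu}$. We discard these too, at most $2^M$ families in all. For the rest, the final $\C$ satisfies (C2), (C3) and $|\C|\ge M-O(\mu)$, which implies (C1).
\end{proof}

We call the families satisfying Lemma \ref{core} \textbf{typical}, and fix $\C$ for each of them. By (C2), a member of $\C$ has at most one lower neighbour in $\V$. Note also that $\U\triangle\V\subseteq\X$.

\section{A sharp estimate for bad edges}\label{sharpsec}

Let $\F$ be typical. Call a family \emph{small} if it has $O(n^{-0.49}M)=O(\sqrt n\mu)$ members, and a quantity \emph{negligible} if it is $O(n^{-0.2}M)$. We first show that, away from a small family, the three pairs agree and $\U$ is closed under near unions.

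\begin{lemma}\label{regular}
There is a small family $\J_0$ containing $\X$, $\W^+\sm\W^-$ and $\U^+\triangle\U$ such that, if $Y\notin\J_0$ is a near union of two members of $\U\sm\J_0$, then $Y\in\W$.
\end{lemma}
\begin{proof}
As $P^-,P,P^+\le D^5M$, there is an integer $k\in[n/2+\sqrt n,n/2+2\sqrt n]$ such that only $O(\mu)$ sets of size $k$ lie outside $\U^-\cap\U\cap\U^+$. The \emph{window} consists of the sets with size between $n/2-\sqrt n$ and $k$. Each of its layers has $\Theta(M)$ members.

Take a uniformly random ordering of $[n]$. The \emph{path} of a set $Y$ in the window starts at $Y$ and adds the missing elements in this order until it reaches size $k$. The path is \emph{clean} if it ends in $\U^-\cap\U\cap\U^+$, avoids $\X$, and has no edge that is bad or a jump for any of the three pairs. Call $Y$ \emph{regular} if its path is clean with probability at least $0.9$.

If $Y$ is uniform in a layer, then every vertex and every edge of its path is uniformly distributed at its level. So the path fails to be clean with probability $O(\mu/M+D^5/n)=O(\mu/M)$, and each layer of the window has $O(\mu)$ irregular sets. Let $\J_0$ consist of $\X$, the irregular sets of the window, and the sets outside the window on which one of $\U^-,\U,\U^+$ differs from $\HH$. Sets of the last kind have $\pi(S)\ge\sqrt n$, so $\J_0$ is small.

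Outside $\X$, the families $\K^-,\K,\K^+$ all agree with $\C$. So at a set outside $\X$, if $\U^-,\U,\U^+$ agree, then so do $\W^-,\W,\W^+$. On a clean path, for each of the three pairs, a vertex lies in the larger family exactly when its successor lies in the smaller one. Working backwards along a clean path, we find that the three pairs agree at every regular set. Hence they agree everywhere outside $\J_0$, which gives the stated inclusions.

Let $Y\notin\J_0$ be a near union of $S_1,S_2\in\U\sm\J_0\subseteq\V$. By (C2), $Y\notin\K$. Suppose that $Y\notin\U$. Then $Y$ is not above the window and $S_1,S_2$ are not below it, so all three sets are in the window and regular. With probability at least $0.7-O(n^{-1/2})$, their three paths are clean and the path of $S_j$ adds no element of $Y\sm S_j$ for $j=1,2$. Fix such an ordering, and let $Y\cup Z$ be the first vertex of the path of $Y$ that lies in $\U$. Then $Z\ne\emptyset$, and $Y\cup Z\in\C$ because the path has no jump and avoids $\X$. The set $S_j\cup Z$ lies on the path of $S_j$, which has no bad edge, so it belongs to $\W$. This contradicts (C2).
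\end{proof}

We record two consequences. By (C3) and Lemma \ref{chain}(iii),
\[
e(\V,\W^+\sm\W)\le e(\V^-,\W^+\sm\W)+e(\W,\W^+\sm\W)=O(|\W^+\sm\W^-|).
\]
Since $\W^+$ absorbs $\V$, it follows that for every family $\J$,
\begin{equation}\label{into}
e(\V,\J\sm\W)=O(|\J|+n^{-0.49}M).
\end{equation}
Now put $\lambda=\lfloor n^{1/4}\rfloor$. For each $S$, either $g^+(S)\ge g(S)/2$, or $S$ has at least $g(S)/2$ upper neighbours in $\U^+\sm\U$. Lemma \ref{absorb}(ii) for $\W^+$ and \eqref{into} therefore show that
\begin{equation}\label{high}
\sum_{S\in\V,\ g(S)>\lambda}g(S)\quad\text{is negligible.}
\end{equation}

Let $\Q(S)$ consist of the first $\lambda$ covers of $S$ that lie in $\K$, or of all of them if there are fewer. Put $\Q=\bigcup_{S\in\U}\Q(S)$. The next lemma is the source of the constant in Theorem \ref{main}. It says that the bad edges leaving $\U$ are paid for by $P$, by jumps, and by members of $\K$ that receive essentially no bad edges themselves.

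\begin{lemma}\label{sharp}
The quantity $e(\V,\Q)$ is negligible, and for every small family $\J$,
\[
e(\V,\ol\U)\le P+e(\ol\U\sm\J,\W)+|\Q|+\frac{6M}r+o(M).
\]
\end{lemma}
\begin{proof}
We may assume that $\J\supseteq\J_0$, so that $\U\sm\J\subseteq\V^-$ and $\V\sm\J\subseteq\U$. Call $S$ \emph{sound} if $S\in\U\sm\J$ and no member of $\J\sm\W$ is visible from $S$. By (C3) and Lemma \ref{absorb}(i), the unsound members of $\U\cup\V$ form a small family.

The union of the $\Q(S)$ over unsound $S\in\U$ has negligible size. By \eqref{into}, the first claim follows if there is no edge $(A,C)$ with $A\in\V$, $C\in\Q(S)$ and $S$ sound. For such an edge we would have $C\in\K\sm\J\subseteq\C$, so (C2) forces $S\subseteq A$. As $C$ is a cover, $A$ lies strictly between $S$ and $C$. Then $A\in\V\sm\U\subseteq\J\sm\W$ is visible from $S$, a contradiction.

For the second claim we use the following fact.
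\begin{equation}\label{unique}
\text{No set $Y\notin\W$ is visible from two distinct sound sets.}
\end{equation}
Indeed, two such sets $S_1,S_2$ would be incomparable. Their near union $Y'\subseteq Y$ would be visible from $S_1$ and lie outside $\W$, and hence outside $\J$. This contradicts Lemma \ref{regular}.

We have to bound $\sum_{S\in\V}g(S)$. By \eqref{high} and the bound on unsound sets, it suffices to sum over sound $S$ with $g(S)\le\lambda$. For such an $S$, start with the $g(S)$ elements $y$ for which $S\cup\{y\}\in N(S)\sm\U$. For each cover $Y$ of $S$, delete one element of $Y\sm S$. Let $T_S$ be what remains. If $T\subseteq T_S$ and $1\le|T|\le r$, then $S\cup T\notin\U$, since a minimal counterexample would be a cover. Consequently all these sets $S\cup T$ are visible from $S$.

The number of deleted elements is at most $\lambda$ and at most the number of covers. So it is at most $|\Q(S)|$ plus the number of covers of $S$ in $\W$. By \eqref{unique} the families $\Q(S)$ are disjoint. For a cover $W\in\W$ of $S$, choose a lower neighbour $Y\supset S$ of $W$. Then $Y\in\ol\U\sm\J$, and $Y$ determines $S$ by \eqref{unique}. Hence
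\[
\sum_S\big(g(S)-|T_S|\big)\le|\Q|+e(\ol\U\sm\J,\W).
\]

It remains to show that $\sum_S|T_S|\le P+6M/r$. Put $m=|T_S|$ and $t=\max\{1,\lceil n/2\rceil-|S|\}$. There are three cases.
\begin{itemize}
\item If $t\ge2$ and $m\le t$, then $S\in\U\sm\HH$ contributes $\pi(S)\ge2t-2\ge m$ to $P$.
\item If $t=1$, or if $m>t$ and $t\le r$, then the $\binom mt\ge m$ sets $S\cup T$ with $T\subseteq T_S$ and $|T|=t$ lie in $\HH\sm\U$. Each contributes at least $1$ to $P$, and by \eqref{unique} none is used twice.
\item If $m>t>r$, then $m\le\frac6{t(t-1)}\binom m3$. For fixed $t$, the sets $S\cup T$ with $T\subseteq T_S$ and $|T|=3$ are distinct by \eqref{unique} and lie in one layer. So this case contributes at most $\sum_{t>r}\frac{6M}{t(t-1)}=6M/r$.\qedhere
\end{itemize}
\end{proof}

We shall not be able to encode $\Q$, so we need to know that it is stable.

\begin{lemma}\label{stable}
Let $\F,\F'$ be typical with $|\W\triangle\W'|=O(\mu)$. Then $|\U\triangle\U'|$ and $|\K\triangle\K'|$ are $O(\mu)$, and $|\Q\triangle\Q'|$ is negligible.
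\end{lemma}
\begin{proof}
We have $\frac n{10}|\U\sm\U'|\le\sum_{S\in\U}d'(S)\le b+n|\W\triangle\W'|$, and symmetrically. So the family $\Z=(\U\triangle\U')\cup(\W\triangle\W')$, which contains $\K\triangle\K'$, has $O(\mu)$ members.

Let $S\in(\U\cap\U')\sm(\J_0\cup\J_0')$ and suppose that $\Q(S)\ne\Q'(S)$. Then some $Y\in\Z$ is visible from $S$ with respect to $\U$ or $\U'$, and a minimal such $Y$ is visible with respect to both. Since $Y\notin\W\cap\W'$ and $S\in\V^-\cap(\V')^-$, Lemma \ref{absorb}(i) leaves $O(1)$ choices of $S$ for each $Y$. Thus only a small family of sets $S$ contributes to $\Q\triangle\Q'$, each at most $2\lambda$ sets.
\end{proof}

\section{Constructing the containers}\label{contsec}

\begin{theorem}\label{containers}
There is a collection of $2^{o(M/n)}$ families such that, for every typical $\F$, some member $\U^*$ of the collection satisfies $\F\cup\W\subseteq\U^*$ and
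\[
|\U^*\sm\W|\le M+\Big(2+\frac{12}r+o(1)\Big)\frac Mn .
\]
\end{theorem}

Sets with few upper neighbours outside $\W$ can all be put into $\U^*$. The other members of $\V$ behave like an error-correcting code, and we cover them by a graph container. The algorithm below \emph{records} some information about $\F$, and $\U^*$ will depend only on the record.

\medskip
\noindent\textbf{Step 1: the shape.} Record the class of $\W$ from Lemma \ref{classes}. In each class that occurs, fix in advance one typical family $\F'$. Lemma \ref{stable} applies to $\F$ and $\F'$.

Apply Lemma \ref{sample} to $\W\sm\W'$ and to $\W'\sm\W$, with $\Gamma=N$, $\Delta=n$ and $p=n^{-0.2}$. Record the two samples, which have size $O(n^{-1.19}M)$. Record also the $O(Mn^{-3})$ exceptional sets and the value of $d$ on each. This determines a function $\hat d$ with
\[
|\hat d(S)-d(S)|\le n^{0.7}\qquad\text{for all }S.
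\]
Let $\LL=\{S:\hat d(S)\le n^{0.95}\}\subseteq\U$ and $\G=\V\sm\LL$. Every $S\notin\LL$ has $d(S)\ge n^{0.95}/2$. Since $b\le D^5M$ and $|\V\sm\U|=O(\mu)$,
\begin{equation}\label{heavy}
|\U\sm\LL|+|\G|=O(n^{-0.94}M).
\end{equation}

\medskip
\noindent\textbf{Step 2: the conflict graph.} For $\T\subseteq\G$, put
\[
\Y=\K'\sm\big(\Q'\cup N(\LL)\cup N(\T)\big),
\]
so that $|\Y|\le2M$. Let $G$ be the graph on $\P(n)$ in which two sets are adjacent if they have a common upper neighbour in $\Y$. Two distinct sets have at most one common upper neighbour.

Choose $\T$ by keeping each member of $\G$ with probability $p=n^{-0.1}$. If $Y\in\K'$ has $m\ge2$ lower neighbours in $\G$, then $Y$ is one of the $O(\mu)$ members of $\K'\sm\C$. It creates in expectation at most $\binom m2(1-p)^m\le p^{-2}$ edges of $G[\G]$. So we can fix and record $\T$ with
\[
|\T|=O(n^{-1.04}M)\qquad\text{and}\qquad e(G[\G])=O(n^{-0.79}M).
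\]
In particular, only $O(n^{-1.04}M)$ vertices of $G[\G]$ have degree above $n^{1/4}$.

\medskip
\noindent\textbf{Step 3: the candidates.} Call $A\notin\LL$ a \emph{candidate} if
\begin{equation}\label{cand}
\hat d(A)\le|N(A)\cap\Y|+n^{0.98}.
\end{equation}
A candidate outside $\U$ has at least $n/20$ upper neighbours in $\Y$.

We claim that all but $O(n^{-1.02}M)$ members of $\G\sm\T$ are candidates. Each exception has at least $n^{0.98}/2$ upper neighbours outside $\W\cup\Y$. So it suffices to show that there are $O(n^{-0.04}M)$ edges $(A,Y)$ with $A\in\G\sm\T$ and $Y\notin\W\cup\Y$.
\begin{itemize}
\item The number with $Y\notin\U$ is negligible, by \eqref{high} and \eqref{heavy}.
\item The number with $Y\in\Q$, $Y\in\Q'\sm\Q$ or $Y\in\K\sm(\C\cap\K')$ is negligible, by Lemma \ref{sharp}, Lemma \ref{stable} and \eqref{into}.
\item In the remaining case, $Y\in\C$ has a lower neighbour $S\in\LL\cup\T$, and $S\ne A$. By (C2), $S\notin\V$, so $S\in\LL\cap\X$. There are at most $2n^{0.95}|\X|=O(n^{-0.04}M)$ such sets $Y$, and \eqref{into} applies.
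\end{itemize}
This proves the claim. Let $\R\subseteq\G$ consist of $\T$, the non-candidates in $\G$, and the vertices of degree above $n^{1/4}$ in $G[\G]$. Record $\R$, and let $\A$ be the family of candidates outside $\R$. Then $\G\subseteq\A\cup\R$.

\medskip
\noindent\textbf{Step 4: the graph container.} While $G[\A]$ has a vertex of degree above $\sqrt n$, let $A$ be its first vertex of maximum degree. If $A\notin\G$, delete $A$ from $\A$. If $A\in\G$, \emph{select} $A$: add $A$ and its neighbours in $\G\cap\A$ to $\R$, and delete $A$ and all its neighbours from $\A$. The inclusion $\G\subseteq\A\cup\R$ is preserved. At the end, record the family of selected vertices, which determines the whole run, and the final $\R$.

Suppose that $|\A|\ge n^{-0.9}M$ at some moment. By \eqref{heavy}, at least half of $\A$ lies outside $\U$, so $e(\A,\Y)\ge n|\A|/40$. By convexity, $G[\A]$ then has maximum degree $\Omega(n^2|\A|/M)$, which exceeds $\sqrt n$. So the algorithm continues, and a selection deletes an $\Omega(n^2/M)$ fraction of $\A$. Hence $O(Mn^{-2}\log n)$ selections are made before $|\A|$ falls below $n^{-0.9}M$, and at most $n^{-1.4}M$ afterwards. Each adds at most $n^{1/4}+1$ sets to $\R$, so finally $|\R|=O(n^{-1.02}M)$.

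\medskip
\noindent\textbf{Output:} $\U^*=\LL\cup\A\cup\R$.

\begin{proof}[Proof of Theorem \ref{containers}]
There are $2^{O(n^{-1.02}M\log n)}=2^{o(M/n)}$ possible records, and $\U^*\supseteq\V\supseteq\F\cup\W$. It remains to bound $|\U^*\sm\W|$. Write $b^*,x^*,P^*$ for the parameters of the pair $(\U^*,\W)$.

The final $\A$ has $e(G[\A])\le n^{-0.4}M$. As $m\le1+\binom m2$ for every integer $m\ge0$, we get $e(\A,\Y)\le|\Y|+o(M)$. Since $e(\LL,\Y)=0$ and $n|\R|=o(M)$,
\begin{equation}\label{b1}
e(\U^*,\Y)\le|\Y|+o(M).
\end{equation}
In particular $|\A\sm\U|=O(M/n)$. Together with $\U\triangle\V\subseteq\X$, this shows that $|\U^*\triangle\U|$ and $|\U^*\sm\V|$ are $O(\mu)$. It follows that $b^*+x^*+P^*=O(n\mu)$ and $|P^*-P|=O(w\mu)=o(M)$.

Every $S\in\U^*\sm\V$ lies in $\LL$ or satisfies \eqref{cand}, so $d(S)\le|N(S)\cap\Y|+2n^{0.98}$. Since $n^{0.98}\mu=o(M)$, we obtain
\begin{equation}\label{b2}
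\begin{split}
b^*&\le e(\U^*\sm\V,\Y)+e(\V,\ol\W)+o(M)\\
&\le e(\U^*,\Y)+e(\V,\K\sm\Y)+e(\V,\ol\U)+o(M).
\end{split}
\end{equation}
By Lemma \ref{sharp} and \eqref{into}, only $o(M)$ edges go from $\V$ to $\Q\cup(\K\sm\C)$. Each member of $\C$ receives at most one edge from $\V$. Hence
\begin{equation}\label{b3}
e(\V,\K\sm\Y)\le|\K\sm(\Y\cup\Q)|+o(M).
\end{equation}
Lemma \ref{sharp} with $\J=\U^*\sm\U$ gives
\begin{equation}\label{b4}
e(\V,\ol\U)\le P^*+x^*+|\Q|+6M/r+o(M).
\end{equation}
Finally, since $\Y\subseteq\K'\sm\Q'$, Lemma \ref{stable} yields
\[
|\Y|+|\Q|+|\K\sm(\Y\cup\Q)|\le|\K|+|\K'\sm\K|+|\Q\sm\Q'|=M+o(M).
\]
Combining this with \eqref{b1}--\eqref{b4}, we get $b^*-x^*-P^*\le(1+6/r+o(1))M$. The error term in Lemma \ref{identity} is $O(w\mu/n)=o(M/n)$, and the theorem follows.
\end{proof}

\section{Proof of the main result}\label{mainsec}

For completeness we begin with the lower bound. The construction is that of \cite{zlz}, up to complementation, with a simplified choice of blocks.

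\begin{proof}[Proof of Theorem \ref{zlzthm}]
Fix integers $m'>m\ge3$. For each $s\in[m,m']$ take $\lceil2^s/(s^2\log s)\rceil$ blocks of size $s$, all disjoint and inside $[n]$. List them by non-decreasing size $s_1\le s_2\le\cdots$. Given a set $A$, find the first block that meets $A$ in at most one point. If this block exists, the size of the intersection is the \emph{type} of $A$.

Let $k=\lfloor n/2\rfloor$, and let $\F$ consist of the $(k-1)$-sets of type $0$ and the $k$-sets not of type $0$. A set of type $1$ has exactly one lower neighbour of type $0$, and a set with no type has none. So no member of $\F$ contains two others.

For a uniformly random $A\subseteq[n]$, let $p_j$ be the probability of type $j$. Let $q$ be the expected number of lower neighbours of $A$ that are not of type $0$, counted only when $A$ has type $0$. Let $t_h$ be the number of $h$-sets of type $0$. The trace of a random $k$-set on the blocks is asymptotically uniform, so counting edges between the two layers gives
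\[
(n-k+1)t_{k-1}-kt_k=(p_1-q+o(1))M.
\]
Therefore $|\F|=M+t_{k-1}-t_k\ge M+\frac{2M}n(p_1-q-2p_0-o(1))$.

Given that block $i$ decides the type, the type is $0$ with probability at most $1/s_i$. Thus $p_0\le1/m$. A set of type $0$ changes its type on losing a point only if that point lies in an earlier block containing exactly two of its points. Given that it contains at least two, block $j$ contains exactly two with probability at most $s_j^22^{-s_j}$. Hence
\[
q\le\max_i\frac2{s_i}\sum_{j<i}s_j^22^{-s_j}=O\Big(\frac1{\log m}\Big).
\]
Also $\sum_js_j2^{-s_j}\ge\sum_{s=m}^{m'}1/(s\log s)$, so $p_0+p_1\to1$ as $m'\to\infty$. Choosing first $m$ and then $m'$ large makes $p_1-q-2p_0$ arbitrarily close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every subfamily of the family in Theorem \ref{zlzthm} is union-free, which gives the lower bound.

For the upper bound, fix a container $\U^*$ from Theorem \ref{containers} and one of the $O(n)$ possible values of the threshold $a_i$ defining $\W$. Generate a random family by going through $\P(n)$ in order. The earlier decisions determine whether the current set lies in $\W$. If it lies in $\U^*\sm\W$, accept it with probability $1/2$, and otherwise reject it. A typical family $\F$ with this container and this threshold is produced with probability $2^{-|\U^*\sm\W|}$. By Lemma \ref{core} and Theorem \ref{containers},
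\[
\alpha(n)\le3\cdot2^M+O(n)\cdot2^{o(M/n)}\cdot2^{M+(2+12/r+o(1))M/n}.
\]
Since $r$ can be any integer that is at least $1000$, the theorem follows.
\end{proof}

\section{Concluding remarks}

The lower bound uses only families in which no member contains two others. Hence Theorem \ref{main} holds for every class lying between these families and the union-free ones. By complementation, the number of families avoiding the three-element fork, either as a subposet or as an induced subposet, is also $2^{(1+2/n+o(1/n))M}$.

Theorem \ref{main} shows that $\log_2\alpha(n)$ exceeds the size of a largest union-free family by $o(M/n)$. We have not determined the order of this difference, or that of the next term in Theorem \ref{main}. For fixed $r$, all error terms in our upper bound save a power of $n$, except for the term $6M/r$ in Lemma \ref{sharp}. It would be interesting to know whether the difference is $O(M/n^{1+c})$ for some $c>0$.

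\end{document}
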